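\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\epsilon}{\varepsilon}

\title{Spiga's Exponent Question for the Center of a Vertex Stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite connected graph of valency $d$ and $G$ a vertex-transitive group of automorphisms of $\Gamma$. The order of a vertex stabilizer $G_v$ is not bounded in terms of $d$, and Spiga has asked whether the orders of its elements are. Poto\v{c}nik, Toledo and Verret proved this for $d=3$. We answer the question for central elements of $G_v$, in every valency and with the optimal constant: the exponent of $Z(G_v)$ is at most the largest product of positive integers with sum $d$, and is at most $d$ when $G$ is also edge-transitive. For an arbitrary element of $G_v$, we bound the order in terms of $d$ and the size of its conjugacy class. The full question is not settled here. The main tool is a Lipschitz property of weighted Chermak--Delgado subgroups, valid in all finite groups. We close with applications to primitive groups and to nilpotent normal subgroups of $G_v$.
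\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a group $G$ acts faithfully and vertex-transitively on a finite connected graph $\Gamma$ of valency $d$, there are two basic measures of the size of a vertex stabilizer $G_v$: its order and its exponent.

Sometimes the valency controls the order. The classical instance is Tutte's theorem \cite{Tutte} that $|G_v|\le 48$ when $d=3$ and $G$ is arc-transitive. In general it does not, as the lexicographic products $C_n[2K_1]$ show. In those graphs, however, the elements of $G_v$ have order at most $4$. Spiga has asked whether this is typical:

\begin{quote}
For each $d$, is there a constant that bounds the order of every automorphism fixing a vertex of a finite connected $d$-valent vertex-transitive graph?
\end{quote}

Equivalently, is the exponent of $G_v$ bounded in terms of $d$? The question is recorded by Poto\v{c}nik, Toledo and Verret \cite[Section 1]{PTV}. They obtain the bound $6$ for $d=3$ \cite[Theorem 1.5]{PTV}, using Djokovi\'c's description of the relevant amalgams \cite{Djokovic}. Related structure theorems, due to Glauberman \cite{Glauberman} and to Maru\v{s}i\v{c} and Nedela \cite{MN}, concern a $p$-group with an isomorphism between two subgroups of index $p$. For general valency, Xie and Zhang \cite{XZ} characterize the stabilizers of half-arc-transitive graphs by the existence of a suitable isomorphism between two subgroups, and they observe that a cyclic stabilizer of this kind has order $d/2$. We know of no earlier bound valid for all vertex-transitive graphs of a general valency, even for elements of the center $Z(G_v)$.

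This paper settles the central case of Spiga's question, with no assumption on $G_v$ or on its action on the neighbors of $v$. For $d\ge2$, let $\kappa(d)$ be the largest product of positive integers with sum $d$. As is well known,
\[
\kappa(d)=\begin{cases}
3^{d/3} & \text{if $d\equiv0 \pmod 3$;}\\
4\cdot 3^{(d-4)/3} & \text{if $d\equiv1 \pmod 3$;}\\
2\cdot 3^{(d-2)/3} & \text{if $d\equiv2 \pmod 3$.}
\end{cases}
\]

\begin{introthm}\label{thm:center}
Let $\Gamma$ be a finite connected graph of valency $d\ge2$, let $G\le\Aut(\Gamma)$ be vertex-transitive, and let $v$ be a vertex. Then the exponent of $Z(G_v)$ is at most $\kappa(d)$. If $G$ is also edge-transitive, then it is at most $d$.

Both bounds are attained for every $d\ge2$.
\end{introthm}

The same method gives a bound for every element of $G_v$, at a cost that depends on how far the element is from being central.

\begin{introthm}\label{thm:classes}
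Let $\Gamma$, $G$ and $v$ be as in Theorem~\ref{thm:center}. If $x\in G_v$ has $m$ conjugates in $G_v$, then for every $\epsilon>0$ the order of $x$ is at most
\[
\kappa(d)^{1+2/\epsilon}\,m^{1+\epsilon}.
\]
If $G$ is also edge-transitive, then $\kappa(d)$ may be replaced by $d$.
\end{introthm}

A complete positive answer to Spiga's question would remove the dependence on $m$ from Theorem~\ref{thm:classes}. We do not achieve this.

The difficulty in Theorem~\ref{thm:center} is that the center is very sensitive to small changes in the group. The stabilizers of adjacent vertices share a subgroup of index at most $d$, but passing to a subgroup of index $2$ can already enlarge the center by an arbitrary factor, as in a dihedral group. We therefore place $Z(H)$ at one end of a one-parameter family of characteristic subgroups $M_t(H)$, for $0<t<1$, coming from the measuring argument of Chermak and Delgado \cite{CD}. Our key observation is that, \emph{on average over $t$}, the subgroup $M_t(H)$ moves no further than $H$ does. It follows that $Z(G_v)$ lies in an abelian normal subgroup of $G_v$ whose total displacement along the edges is no larger than that of $G_v$. The exponent of such a subgroup can be bounded by counting. The proofs are elementary and do not use the classification of finite simple groups.

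The sections proceed as follows. Section~\ref{sec:background} translates the problem into group theory. Section~\ref{sec:CD} proves the Lipschitz property of the subgroups $M_t(H)$. Section~\ref{sec:centers} bounds the exponent of the center, constructs the extremal examples and proves Theorem~\ref{thm:center}. Section~\ref{sec:noncentral} proves Theorem~\ref{thm:classes}. Section~\ref{sec:applications} draws some consequences, including the exact list of possible exponents of $Z(G_v)$ when $G_v$ is nilpotent.

\section{Background}\label{sec:background}

Here we introduce the group-theoretic data attached to a vertex-transitive graph, together with a measure of how far a subgroup is moved by conjugation.

Graphs are finite, simple and undirected. Groups act on the right, and $U^g=g^{-1}Ug$. We write $o(x)$ for the order of an element and $\exp(U)$ for the exponent of a finite group. If $U$ and $V$ are subgroups of a finite group, then
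\begin{equation}\label{eq:index}
|\langle U,V\rangle:V|\ \ge\ |UV|/|V|\ =\ |U:U\cap V|.
\end{equation}

\begin{definition}\label{def:system}
A \textbf{coset system} is a tuple $(G,H,g_1,\dots,g_r)$, where
\begin{itemize}
\item $G$ is a finite group and $H$ is a subgroup containing no nontrivial normal subgroup of $G$;
\item $g_1,\dots,g_r$ are elements of $G$ such that $G=\langle H,g_1,\dots,g_r\rangle$.
\end{itemize}
The \textbf{displacement} of a subgroup $N\le H$ is the positive integer
\[
\partial(N)\coloneqq\prod_{i=1}^r|N:N\cap N^{g_i}|.
\]
\end{definition}

In a coset system, a normal subgroup of $H$ that is normalized by every $g_i$ is normal in $G$, and hence trivial.

\begin{definition}
The \textbf{distance} between two subgroups $U$ and $V$ of a finite group is
\[
\rho(U,V)\coloneqq\log|U:U\cap V|+\log|V:U\cap V|.
\]
\end{definition}

This distance satisfies the triangle inequality, because \eqref{eq:index} gives
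\[
|U:U\cap W|\le|U:U\cap V|\,|U\cap V:U\cap V\cap W|\le|U:U\cap V|\,|V:V\cap W|.
\]
If $U\le V$, then $\rho(U,V)=\log|V:U|$. Since conjugate subgroups have the same order, in a coset system we have
\begin{equation}\label{eq:displacement}
2\log\partial(N)=\sum_{i=1}^r\rho(N,N^{g_i}).
\end{equation}

The following standard fact connects these notions with graphs.

\begin{proposition}\label{prop:graph}
Let $\Gamma$ be a connected graph of valency $d\ge2$, let $G\le\Aut(\Gamma)$ be vertex-transitive with $r$ orbits on edges, and let $H=G_v$. Then there is a coset system $(G,H,g_1,\dots,g_r)$ with
\[
\sum_{i=1}^r|H:H\cap H^{g_i}|\le d.
\]
In particular $\partial(H)\le\kappa(d)$, and $\partial(H)\le d$ if $G$ is edge-transitive.
\end{proposition}

\begin{proof}
The action is faithful and transitive, so $H$ contains no nontrivial normal subgroup of $G$. Choose representatives $\{v,u_1\},\dots,\{v,u_r\}$ of the edge orbits, and choose $g_i\in G$ with $v^{g_i}=u_i$. Put $G_0=\langle H,g_1,\dots,g_r\rangle$.

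Let $w$ be a neighbor of $v$, and write $\{v,w\}=\{v,u_i\}^h$ with $h\in G$. If $v^h=v$, then $h\in H$ and $w=v^{g_ih}$. Otherwise $u_i^h=v$, so $g_ih\in H$ and $w=v^h$. In both cases $w\in v^{G_0}$. Thus the orbit $v^{G_0}$ contains all neighbors of each of its vertices. By connectedness $G_0$ is transitive, and since it contains $H$ it equals $G$.

The index $|H:H\cap H^{g_i}|$ is the length of the orbit $u_i^H$. These orbits are disjoint sets of neighbors of $v$, which gives the inequality. The last assertion follows, since a sum smaller than $d$ can be padded with terms equal to $1$.
\end{proof}

\section{Weighted Chermak--Delgado Subgroups}\label{sec:CD}

In this section we attach to a finite group $H$ a family of characteristic subgroups $M_t(H)$, and show that the family depends on $H$ in a $1$-Lipschitz way. This is Theorem~\ref{thm:lipschitz}. All groups in this section are subgroups of one fixed finite group.

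Call $t\in(0,1)$ \emph{generic} if the numbers $x^ty^{1-t}$ are distinct for distinct pairs $(x,y)$ of positive integers. Two distinct pairs give the same number for at most one $t$, so all but countably many $t$ are generic. If $t$ is generic, then so is $1-t$.

\begin{definition}
Let $A$ and $B$ be subgroups. A \textbf{commuting pair} for $(A,B)$ is a pair of subgroups $X\le A$ and $Y\le B$ with $[X,Y]=1$. For $t\in[0,1]$, its \textbf{weight} is
\[
w_t(X,Y)\coloneqq t\log|X|+(1-t)\log|Y|.
\]
Let $\Phi_{A,B}(t)$ be the largest weight of a commuting pair for $(A,B)$. A pair attaining it is \textbf{$t$-optimal}.
\end{definition}

For $A=B$, maximizing $w_t$ amounts to maximizing $|X|^{\alpha}|C_A(X)|$ with $\alpha=t/(1-t)$, which is the measure introduced in \cite{CD}. We allow $A$ and $B$ to differ because the optimal pair is monotone in each of them separately. The proof is the exchange argument of \cite{CD}; see also \cite[Section 1G]{Isaacs}.

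\begin{lemma}\label{lem:monotone}
Let $t\le s$ be generic, and let $A\le A'$ and $B\ge B'$. If $(X,Y)$ is $t$-optimal for $(A,B)$ and $(X',Y')$ is $s$-optimal for $(A',B')$, then $X\le X'$ and $Y\ge Y'$.
\end{lemma}

\begin{proof}
Put $a=|X:X\cap X'|$ and $b=|Y':Y\cap Y'|$. The pair $(X\cap X',\langle Y,Y'\rangle)$ is a commuting pair for $(A,B)$. By \eqref{eq:index}, its weight at $t$ is at least $w_t(X,Y)-t\log a+(1-t)\log b$. Optimality of $(X,Y)$ therefore gives
\[
(1-t)\log b\le t\log a.
\]
Likewise $(\langle X,X'\rangle,Y\cap Y')$ is a commuting pair for $(A',B')$, and its weight at $s$ is at least $w_s(X',Y')+s\log a-(1-s)\log b$. Hence
\[
s\log a\le(1-s)\log b.
\]
Together these say that
\[
\frac{s}{1-s}\log a\ \le\ \log b\ \le\ \frac{t}{1-t}\log a.
\]
If $t<s$, this forces $a=b=1$. If $t=s$, it gives $a^t\cdot1^{1-t}=1^t\cdot b^{1-t}$, and again $a=b=1$ because $t$ is generic.
\end{proof}

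Taking $s=t$, $A'=A$ and $B'=B$ shows that the $t$-optimal pair is unique when $t$ is generic.

\begin{notation}
For generic $t$, write $\bigl(X_t(A,B),Y_t(A,B)\bigr)$ for the $t$-optimal pair for $(A,B)$, and set
\[
M_t(H)\coloneqq X_t(H,H).
\]
\end{notation}

\begin{lemma}\label{lem:properties}
For any subgroup $H$ and any generic $t$, the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{item:char} $M_t(H)$ is characteristic in $H$, and $M_t(H^g)=M_t(H)^g$ for every $g$.
\item\label{item:sym} $Y_t(H,H)=M_{1-t}(H)$. In particular, $M_t(H)$ and $M_{1-t}(H)$ centralize each other.
\item\label{item:incr} $Z(H)\le M_t(H)\le M_s(H)$ for every generic $s\ge t$.
\item\label{item:small} $M_t(H)=Z(H)$ whenever $t\log|H|<(1-t)\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{item:char} follows from uniqueness. So does \ref{item:sym}, since $w_t(X,Y)=w_{1-t}(Y,X)$.

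Let $(X,Y)$ be the $t$-optimal pair for $(H,H)$. Then $(XZ(H),Y)$ is also a commuting pair, so $Z(H)\le X$. The second inclusion in \ref{item:incr} is a case of Lemma~\ref{lem:monotone}.

Under the hypothesis of \ref{item:small}, if $Y\ne H$, then
\[
w_t(X,Y)\le\log|H|-(1-t)\log2<(1-t)\log|H|=w_t(1,H),
\]
contradicting optimality. So $Y=H$ and $X\le Z(H)$, and equality holds by \ref{item:incr}.
\end{proof}

The function $\Phi_{A,B}$ is a maximum of finitely many affine functions, so it is continuous and piecewise affine on $[0,1]$. A pair that is optimal at an interior point of an interval on which $\Phi_{A,B}$ is affine is optimal throughout that interval. Thus $X_t(A,B)$ and $Y_t(A,B)$ are step functions of the generic parameter $t$. In the integrals below we ignore the countably many nongeneric values.

\begin{lemma}\label{lem:integral}
If $A\le A'$ and $B\ge B'$, then
\[
\int_0^1\Bigl(\rho\bigl(X_t(A,B),X_t(A',B')\bigr)+\rho\bigl(Y_t(A,B),Y_t(A',B')\bigr)\Bigr)\,dt=\log|A':A|+\log|B:B'|.
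\]
\end{lemma}

\begin{proof}
The commuting pairs $(1,B)$ and $(A,1)$ show that $\Phi_{A,B}(0)=\log|B|$ and $\Phi_{A,B}(1)=\log|A|$. On each affine piece, the slope of $\Phi_{A,B}$ is the slope of the weight of the optimal pair. Therefore
\begin{equation}\label{eq:conservation}
\int_0^1\bigl(\log|X_t(A,B)|-\log|Y_t(A,B)|\bigr)\,dt=\log|A|-\log|B|.
\end{equation}
By Lemma~\ref{lem:monotone}, we have $X_t(A,B)\le X_t(A',B')$ and $Y_t(A,B)\ge Y_t(A',B')$. So the integrand in the statement equals
\[
\bigl(\log|X_t(A',B')|-\log|Y_t(A',B')|\bigr)-\bigl(\log|X_t(A,B)|-\log|Y_t(A,B)|\bigr).
\]
Now apply \eqref{eq:conservation} to $(A',B')$ and to $(A,B)$, and subtract.
\end{proof}

Monotonicity and a conserved integral together give a contraction. This principle is familiar in analysis as the Crandall--Tartar lemma \cite{CT}, and here it takes the following form.

\begin{theorem}\label{thm:lipschitz}
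For any two subgroups $H$ and $K$ of a finite group,
\[
\int_0^1\rho\bigl(M_t(H),M_t(K)\bigr)\,dt\le\rho(H,K).
\]
\end{theorem}

\begin{proof}
Suppose first that $K\le H$. Apply Lemma~\ref{lem:integral} twice with $(A,B)=(K,H)$: once with $(A',B')=(H,H)$, and once with $(A',B')=(K,K)$. Each of the two integrals equals $\log|H:K|$. By the triangle inequality,
\[
\int_0^1\Bigl(\rho\bigl(X_t(H,H),X_t(K,K)\bigr)+\rho\bigl(Y_t(H,H),Y_t(K,K)\bigr)\Bigr)\,dt\le2\log|H:K|.
\]
By Lemma~\ref{lem:properties}\ref{item:sym} and the substitution $t\mapsto1-t$, the two terms on the left have the same integral. This proves the theorem when $K\le H$.

In general $\rho(H,K)=\rho(H,H\cap K)+\rho(H\cap K,K)$, so the result follows from the special case and the triangle inequality.
\end{proof}

\begin{corollary}\label{cor:average}
Let $(G,H,g_1,\dots,g_r)$ be a coset system. For every subgroup $N\le H$,
\[
\int_0^1\log\partial\bigl(M_t(N)\bigr)\,dt\le\log\partial(N).
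\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lipschitz} to $N$ and $N^{g_i}$, sum over $i$, and use \eqref{eq:displacement} together with Lemma~\ref{lem:properties}\ref{item:char}.
\end{proof}

\section{Exponents of Centers}\label{sec:centers}

We now show that the displacement of a normal subgroup of $H$ bounds the exponent of its center, and then give examples in which the bound is attained. Until the examples, $(G,H,g_1,\dots,g_r)$ is a fixed coset system.

We begin with abelian subgroups. The argument distributes a fixed index among the steps of a chain, and charges each factor of $p$ in the exponent to a step that receives a nontrivial share. A count of this kind appears in \cite[Lemma 3.4]{ABFGGN}, for the translates of a lattice under a single semilinear automorphism. To handle several elements $g_i$ at once, we use the torsion filtration as our chain.

\begin{lemma}\label{lem:abelian}
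If $A$ is an abelian normal subgroup of $H$, then $\exp(A)$ divides $\partial(A)$.
\end{lemma}

\begin{proof}
Fix a prime $p$. For a finite abelian group $B$, let $\Omega_j(B)=\{b\in B: b^{p^j}=1\}$, and for $j\ge1$ set
\[
D_j(B)\coloneqq\{b^{p^{j-1}}:b\in\Omega_j(B)\}\cong\Omega_j(B)/\Omega_{j-1}(B).
\]
Each $D_j(B)$ is characteristic in $B$, and $D_j(B)\le D_j(B')$ whenever $B$ is a subgroup of an abelian group $B'$. The product $\prod_{j\ge1}|D_j(B)|$ telescopes to $|B|_p$, the $p$-part of $|B|$. Writing $A_i=A\cap A^{g_i}$, we obtain
\begin{equation}\label{eq:layers}
\prod_{j\ge1}\ \prod_{i=1}^r|D_j(A):D_j(A_i)|=\partial(A)_p.
\end{equation}

Let $p^n$ be the $p$-part of $\exp(A)$, and let $1\le j\le n$, so that $D_j(A)\ne1$. Suppose that $D_j(A_i)=D_j(A)$ for every $i$. Then
\[
D_j(A)=D_j(A_i)\le D_j(A^{g_i})=D_j(A)^{g_i},
\]
and equality holds because the orders agree. So $D_j(A)$ is normalized by every $g_i$. It is also normal in $H$, being characteristic in $A$. It is therefore trivial, a contradiction.

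Thus each of $j=1,\dots,n$ contributes a factor of at least $p$ to the left side of \eqref{eq:layers}, and $p^n$ divides $\partial(A)$.
\end{proof}

Applied to $Z(H)$ directly, this lemma gives a bound in terms of $\partial(Z(H))$, which we do not control. The results of Section~\ref{sec:CD} let us enlarge the center first.

\begin{proposition}\label{prop:hull}
Let $N$ be a normal subgroup of $H$. Then $H$ has an abelian normal subgroup $A$ such that
\[
Z(N)\le A\le N\qquad\text{and}\qquad\partial(A)\le\partial(N).
\]
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of normal subgroups $B$ of $H$ with $Z(N)\le B\le N$. Choose $B\in\mathcal S$ with $\partial(B)$ as small as possible. Since $N\in\mathcal S$, we have $\partial(B)\le\partial(N)$.

Note that $Z(N)\le Z(B)$. By Lemma~\ref{lem:properties}\ref{item:char} and \ref{item:incr}, the subgroup $M_t(B)$ therefore belongs to $\mathcal S$ for every generic $t$. By the choice of $B$, the function
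\[
f(t)\coloneqq\log\partial\bigl(M_t(B)\bigr)-\log\partial(B)
\]
is nonnegative. Its integral over $(0,1)$ is at most $0$ by Corollary~\ref{cor:average}, so $f$ vanishes almost everywhere. By Lemma~\ref{lem:properties}\ref{item:small}, we have $M_t(B)=Z(B)$ for all sufficiently small generic $t$. Hence $\partial(Z(B))=\partial(B)$, and $A=Z(B)$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:group}
For every normal subgroup $N$ of $H$, we have $\exp(Z(N))\le\partial(N)$. In particular,
\[
\exp(Z(H))\le\prod_{i=1}^r|H:H\cap H^{g_i}|.
\]
\end{theorem}

\begin{proof}
Take $A$ as in Proposition~\ref{prop:hull}. By Lemma~\ref{lem:abelian},
\[
\exp(Z(N))\le\exp(A)\le\partial(A)\le\partial(N).\qedhere
\]
\end{proof}

The next example shows that Theorem~\ref{thm:group} is sharp for every choice of the indices $|H:H\cap H^{g_i}|$.

\begin{example}\label{ex:sharp}
Let $k_1,\dots,k_r$ be positive integers, with $r\ge1$. We construct a connected graph of valency $k_1+\dots+k_r$ with a vertex-transitive group whose vertex stabilizer is abelian of exponent $e=k_1\cdots k_r$.

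Put $e_0=1$ and $e_j=k_1\cdots k_j$. Let $W$ be the direct product of $r+1$ copies of $\zz/e\zz$, indexed by $0,\dots,r$, and let $S=\Sym(\{0,\dots,r\})$ permute the coordinates. Define
\[
G=W\rtimes S,\qquad H=\prod_{j=0}^r e_j\zz/e\zz\le W,\qquad g_i=(i-1\ \ i)\in S\quad(1\le i\le r).
\]
The $0$th factor of $H$ is all of $\zz/e\zz$. Hence $H$ has exponent $e$, and its conjugates under $S$ generate $W$. The $g_i$ generate $S$, so $G=\langle H,g_1,\dots,g_r\rangle$. The last factor of $H$ is zero, so the conjugates of $H$ intersect trivially. We therefore have a coset system.

The subgroup $H\cap H^{g_i}$ is obtained from $H$ by replacing the factor $e_{i-1}\zz/e\zz$ in position $i-1$ with $e_i\zz/e\zz$. Thus $|H:H\cap H^{g_i}|=k_i$.

Let $\Gamma$ have the right cosets of $H$ as vertices, with $Hx$ adjacent to $Hy$ when $yx^{-1}\in\bigcup_iHg_iH$. The double cosets $Hg_iH$ are closed under inversion. They are distinct from one another and from $H$, as one sees from their images in $S$. So $\Gamma$ is a simple undirected graph of valency $\sum_i|Hg_iH|/|H|=\sum_ik_i$. It is connected because $H$ and the $g_i$ generate $G$. Right multiplication gives a faithful vertex-transitive action of $G$ with stabilizer $H$.

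When $r=1$, the graph is the complete bipartite graph $K_{e,e}$ and $G$ is edge-transitive.
\end{example}

\begin{remark}
Two natural strengthenings of Theorem~\ref{thm:group} are false. The inequality cannot be replaced by divisibility: for $\Sym(5)$ acting on the Petersen graph, $\partial(H)=3$ while $Z(H)$ has order $2$. Nor does the same bound hold for noncentral elements: for $\Sym(6)$ acting on $K_6$, we have $\partial(H)=5$ while $H$ contains an element of order $6$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Apply Theorem~\ref{thm:group} to the coset system of Proposition~\ref{prop:graph}. This gives $\exp(Z(G_v))\le\kappa(d)$, and $\exp(Z(G_v))\le d$ when $G$ is edge-transitive.

The first bound is attained by Example~\ref{ex:sharp}, with $k_1,\dots,k_r$ chosen to have sum $d$ and product $\kappa(d)$. The second is attained by the same example with $r=1$ and $k_1=d$.
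\end{proof}

\begin{remark}
For $d\ge3$, both bounds are also attained with $G=\Aut(\Gamma)$. A theorem of Spiga \cite[Theorem 1.1]{Spiga}, in the form stated in \cite[Theorem 2.5]{XZ}, says that if $\Sigma$ is a connected graph of minimum valency at least $3$ and $G\le\Aut(\Sigma)$, then $\Sigma$ has a finite connected regular cover whose full automorphism group is the lift of $G$. Passing to this cover preserves the valency, vertex- and edge-transitivity, and the isomorphism type of the vertex stabilizer.
\end{remark}

\section{Orders of Noncentral Elements}\label{sec:noncentral}

To treat an element that is not central, we use $M_t(H)$ with $t$ close to $1/2$. This subgroup still has bounded exponent, and it contains a small power of every element with few conjugates. Again $(G,H,g_1,\dots,g_r)$ is a coset system.

\begin{lemma}\label{lem:Mt}
If $t<1/2$ is generic, then $\exp(M_t(H))\le\partial(H)^{1/(1-2t)}$.
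\end{lemma}

\begin{proof}
Let $s\in(t,1-t)$ be generic. By Lemma~\ref{lem:properties}, we have $M_t(H)\le M_s(H)\le M_{1-t}(H)$, and the first of these groups centralizes the last. So $M_t(H)\le Z(M_s(H))$. As $M_s(H)$ is normal in $H$, Theorem~\ref{thm:group} gives $\exp(M_t(H))\le\partial(M_s(H))$. Integrating over $s$ and using Corollary~\ref{cor:average}, whose integrand is nonnegative, we get
\[
(1-2t)\log\bigl(\exp(M_t(H))\bigr)\le\int_t^{1-t}\log\partial\bigl(M_s(H)\bigr)\,ds\le\log\partial(H).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:power}
If $x\in H$ has $m$ conjugates in $H$ and $t$ is generic, then
\[
|\langle x\rangle:\langle x\rangle\cap M_t(H)|\le m^{(1-t)/t}.
\]
\end{lemma}

\begin{proof}
Let $(X,Y)$ be the $t$-optimal pair for $(H,H)$, so that $X=M_t(H)$. The pair $(\langle X,x\rangle,C_Y(x))$ is also a commuting pair for $(H,H)$. Comparing weights gives
\[
t\log|\langle X,x\rangle:X|\le(1-t)\log|Y:C_Y(x)|\le(1-t)\log m.
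\]
The claim now follows from \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Use the coset system of Proposition~\ref{prop:graph}, and let $t<1/2$ be generic. The group $\langle x\rangle\cap M_t(H)$ is cyclic, so its order is at most $\exp(M_t(H))$. Lemmas~\ref{lem:Mt} and~\ref{lem:power} give
\[
o(x)\le\partial(H)^{1/(1-2t)}\,m^{(1-t)/t}.
\]
Generic values are dense and the right side is continuous in $t$, so this holds for all $t\in(0,1/2)$. Taking $t=1/(2+\epsilon)$, we obtain
\[
o(x)\le\partial(H)^{1+2/\epsilon}\,m^{1+\epsilon}.
\]
The bounds on $\partial(H)$ in Proposition~\ref{prop:graph} complete the proof.
\end{proof}

\section{Applications to Primitive Groups and Nilpotent Subgroups}\label{sec:applications}

We end with three consequences of Theorem~\ref{thm:group}. The first concerns the \emph{subdegrees} of a transitive permutation group, that is, the lengths of the orbits of a point stabilizer.

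\begin{corollary}
Let $G$ be a finite primitive permutation group, and let $\alpha$ and $\beta$ be distinct points. Then $\exp(Z(G_\alpha))$ is at most the subdegree $|\beta^{G_\alpha}|$.
\end{corollary}

\begin{proof}
Choose $g\in G$ with $\alpha^g=\beta$. Since $G_\alpha$ is a maximal subgroup, $(G,G_\alpha,g)$ is a coset system, and $\partial(G_\alpha)=|\beta^{G_\alpha}|$.
\end{proof}

For nilpotent stabilizers we can work one prime at a time, and this determines every value that the exponent of the center can take. Let $\sigma(e)$ denote the sum of the prime factors of $e$, counted with multiplicity, with $\sigma(1)=0$.

\begin{corollary}
Let $d\ge2$ and $e\ge1$. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There are a finite connected graph $\Gamma$ of valency $d$ and a vertex-transitive group $G\le\Aut(\Gamma)$ such that $G_v$ is nilpotent and $\exp(Z(G_v))=e$.
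\item $\sigma(e)\le d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (a). Take the coset system of Proposition~\ref{prop:graph}, and put $k_i=|H:H\cap H^{g_i}|$. Let $P$ be the Sylow $p$-subgroup of the nilpotent group $H$. Then $P\cap P^{g_i}$ is the Sylow $p$-subgroup of $H\cap H^{g_i}$, so $\partial(P)$ is the $p$-part of $k_1\cdots k_r$. Moreover, $\exp(Z(P))$ is the $p$-part of $e$. Applying Theorem~\ref{thm:group} to $P$ for each prime $p$ shows that $e$ divides $k_1\cdots k_r$. Since $\sigma(k)\le k$ for all $k$,
\[
\sigma(e)\le\sum_i\sigma(k_i)\le\sum_ik_i\le d.
\]

Conversely, assume (b). Apply Example~\ref{ex:sharp} to the list consisting of the prime factors of $e$, with multiplicity, followed by $d-\sigma(e)$ terms equal to $1$.
\end{proof}

Finally, Theorem~\ref{thm:group} applies to any normal subgroup of $G_v$ with bounded displacement, whatever its index. The Fitting subgroup $F(G_v)$ is one such subgroup.

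\begin{corollary}
Let $\Gamma$ be a finite connected graph of valency $d\ge2$, and let $G\le\Aut(\Gamma)$ be vertex-transitive with $r$ orbits on edges, so that $r\le d$. Then
\[
\exp\bigl(Z(F(G_v))\bigr)\le\bigl(d!\,(d-1)!\bigr)^r.
\]
\end{corollary}

\begin{proof}
Use the coset system constructed in Proposition~\ref{prop:graph}, and put $F=F(G_v)$. Fix $i$ and let $u=v^{g_i}$, a neighbor of $v$. For a vertex $w$, write $G_w^{[1]}$ for the kernel of the action of $G_w$ on the neighbors of $w$, and set $L=G_v^{[1]}\cap G_u^{[1]}$.

We have $|G_v:G_v^{[1]}|\le d!$. The group $G_v^{[1]}$ fixes $u$ and $v$, and it acts on the other $d-1$ neighbors of $u$ with kernel $L$. Hence $|G_v:L|\le d!\,(d-1)!$. By symmetry $L$ is also normal in $G_u^{[1]}$, so
\[
F\cap L\trianglelefteq L\trianglelefteq G_u^{[1]}\trianglelefteq G_u.
\]
A nilpotent subnormal subgroup of a finite group lies in its Fitting subgroup. Therefore $F\cap L\le F(G_u)=F^{g_i}$, and
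\[
|F:F\cap F^{g_i}|\le|F:F\cap L|\le d!\,(d-1)!.
\]
The result follows from Theorem~\ref{thm:group} with $N=F$.
\end{proof}

\end{document}
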